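\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\tmix}{t_{\rm mix}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Lattice gauge theory up to the spinodal point]{Lattice gauge theory in high dimension: mixing, mass gap and concentration up to the spinodal point}
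\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson's lattice gauge theory is the standard discretization of Yang--Mills theory, and heat-bath Glauber dynamics is a standard way to simulate it. In dimension three and higher, fast relaxation of the dynamics has been known only under perturbative conditions on the coupling, such as those of Dobrushin and Bakry--\'Emery. In this paper we prove that in high dimension, for a compact gauge group, the dynamics contracts at a dimension-free rate \emph{at every coupling below an explicit mean-field threshold}. In this whole range we obtain uniqueness of the Gibbs measure, a mass gap, a spectral gap tending to one, logarithmic mixing time and Gaussian concentration for Lipschitz functions. For the groups $\Z_2$, $SU(2)$ and $U(N)$, $N\ge1$, the threshold is the spinodal point of mean-field theory, and we show that it is the exact location of the dynamical transition. The proof combines a burn-in estimate with an $\ell^2$ gradient bound, which detects cancellations that are invisible to the Hamming distance.
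\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Lattice gauge theories were introduced by Wegner \cite{weg} and Wilson \cite{wil}. They are Gibbs measures on assignments of group elements to the links of a lattice, with one interaction term for each elementary square. The basic questions about them concern uniqueness of the infinite volume measure, exponential decay of correlations (the \emph{mass gap}), and the speed of the Markov chains by which they are simulated. We refer to \cite{cs} for a survey.

For a small inverse coupling $\beta$, the static questions were answered by Osterwalder and Seiler \cite{os} with a cluster expansion. More recently, Shen, Zhu and Zhu \cite{szz} developed a dynamical approach. By verifying the Bakry--\'Emery condition, they proved exponential ergodicity of the Langevin dynamics, functional inequalities and a mass gap for $SU(N)$ in dimension $d$ when $\beta(d-1)<1/16$. Cao, Nissim and Sheffield \cite{cns} adapted the method to prove the area law when $\beta(d-1)<1/8$. For $\Z_2$ theories, Malacan \cite{mal} proved logarithmic mixing of the heat-bath dynamics at sufficiently high temperature, along with slow mixing results at low temperature. Larger couplings have been reached in two dimensions \cite{ps} and for anisotropic actions \cite{shen}.

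For the isotropic theory with $d\ge3$, these bounds on the dynamics come from estimating the interaction in the worst configuration, and nothing is expected to happen at the resulting thresholds. A prediction for the true picture in high dimension goes back to Balian, Drouffe and Itzykson \cite{bdi}; see also \cite{dz}. According to mean-field theory, an ordered state first appears, as a metastable state, at a \emph{spinodal} value of $\beta d$. It becomes the equilibrium state at a larger value, through a first-order transition. By analogy with the Potts model on the complete graph \cite{cuff}, local dynamics should slow down exactly at the spinodal point. For $SU(2)$ this point is about $27$ times the threshold of \cite{szz}.

In this paper we confirm this prediction for the heat-bath dynamics, and we derive the mass gap and concentration of measure in the \emph{whole regime below the spinodal point}. To our knowledge, no earlier result on the dynamics reaches the mean-field threshold for any gauge group. We first set up the notation needed for precise statements.

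\subsection{Links, plaquettes and notation}
Throughout, $G\ne\{I\}$ is a closed subgroup of $U(N)$ acting irreducibly on $\mathbb C^N$. Finite groups are allowed. We write $dk$ for the Haar probability measure, so that $\int_G k\,dk=0$. Let $\cA$ be the real linear span of $G$. It is an algebra closed under adjoints, with inner product $\langle A,B\rangle=\re\Tr(A^*B)$ and operator norm $\|A\|$.

We work on the torus $(\Z/L\Z)^d$ with $L\ge4$. Let $E$ be its set of positively oriented links. A configuration is an element $U\in G^E$, and $U^{e,k}$ denotes $U$ with the value at $e$ replaced by $k$. Each link lies in $2(d-1)$ plaquettes, that is, elementary squares. We write $e\sim e'$ if $e\neq e'$ lie in a common plaquette, which is then unique. Thus each link has $6(d-1)$ neighbors. The associated graph distance on $E$ is denoted by $\dist$.

Functions on $G^E$ are real, bounded and measurable unless stated otherwise. We set $\osc f=\sup f-\inf f$ and
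\[
\delta_e(f):=\sup_{U,k}|f(U^{e,k})-f(U)|,\qquad \delta f:=(\delta_e(f))_{e\in E}.
\]
Let $\cH$ be the space of real functions in $L^2(G,dk)$ with mean zero, with norm $\|\cdot\|_\cH$. Let $\Pi$ be the operation of subtracting the Haar mean. For a weight $w:E\to(0,\infty)$, define
\[
D_ef(U):=\Pi\big[k\mapsto f(U^{e,k})\big]\in\cH,\qquad \Gamma_w(f):=\sum_{e}w_e\|D_ef\|_\cH^2 .
\]
We write $\Gamma$ when $w\equiv1$. Note that $\|D_ef\|_\cH\le\delta_e(f)$.

\subsection{The Wilson action and the Gibbs measure}
For a plaquette $p$, let $U_p$ be the ordered product of the link variables around $p$, inverted on links that are traversed backwards. Put $W_p:=N^{-1}\re\Tr U_p$. Wilson's measure, in the normalization of \cite{szz}, is
\begin{equation}\label{gibbs}
\mu(dU)\propto\exp\Big(\beta N\sum_p\re\Tr U_p\Big)\prod_{e}dU_e,\qquad \beta=\frac{b}{2(d-1)} .
\end{equation}
The parameter $b>0$ will be fixed while $d$ grows.

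If $p$ contains $e$, then $\re\Tr U_p=\langle S_{e,p}(U),U_e\rangle$. Here the \emph{staple} $S_{e,p}(U)$ is a product of the other three link variables of $p$ or their adjoints. The local field at $e$ is
\[
A_e(U):=\beta\sum_{p\ni e}S_{e,p}(U)\in\cA,\qquad \|A_e(U)\|\le b .
\]
Given all other links, $U_e$ has law $\nu_{A_e(U)}$, where
\[
\nu_A(dk)=\rho_A(k)\,dk,\qquad \rho_A(k)\propto e^{N\langle A,k\rangle}.
\]
On the ball $\|A\|\le b$, the density $\rho_A$ is smooth in $A$ and is bounded above and below by positive constants depending only on $G$ and $b$.

\subsection{Heat-bath dynamics}
Each link carries a rate one Poisson clock. When the clock of $e$ rings, $U_e$ is redrawn from $\nu_{A_e(U)}$. We denote the process by $U(t)$, its semigroup by $P_t$, and its generator by
\[
\cL f=\sum_e(\E_ef-f),\qquad \E_ef(U):=\int f(U^{e,k})\,\nu_{A_e(U)}(dk).
\]
The measure $\mu$ is reversible. The Dirichlet form is $\cE(f,f')=\sum_e\mu(\Cov_e(f,f'))$, where $\Cov_e$ is the covariance under $\E_e$. The mixing time $\tmix$ is the first time at which the law of $U(t)$ is within $1/4$ of $\mu$ in total variation, for every initial configuration.

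\subsection{The mean-field threshold}
Let $M(A):=\int k\,\nu_A(dk)\in\cA$. By Schur's lemma and the symmetry $k\mapsto k^{-1}$, we have $M(hI)=g_*(h)I$ for a real function $g_*$. It is increasing, with $g_*(0)=0$. If the links were independent with mean $rI$, the local field would be close to $br^3I$. This gives the mean-field equation $r=g_*(br^3)$, which has a positive solution exactly when $b$ is at least the \emph{spinodal point}
\[
b_G^*:=\min_{h>0}\frac{h}{g_*(h)^3}.
\]
To allow for fields that are not multiples of the identity, we also define
\begin{equation}\label{bG}
g(h):=\max_{A\in\cA,\ \|A\|\le h}\|M(A)\|,\qquad b_G:=\inf_{h>0}\frac{h}{g(h)^3}.
\end{equation}
Since $g_*\le g\le 1$ and $g(h)=O(h)$, we have $0<b_G\le b_G^*$. We call $b$ \emph{subcritical} if $b<b_G$. In that case
\begin{equation}\label{theta}
g(br^3)\le\theta r\quad\text{for all }r\ge0,\qquad\text{where }\theta:=(b/b_G)^{1/3}<1 .
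\end{equation}

\section{Statement of the results}
The discussion above raises three questions about high dimensions.
\begin{enumerate}
\item Does the dynamics relax at a rate independent of the volume and the dimension at every subcritical coupling?
\item Do uniqueness, the mass gap and concentration of measure hold in this whole range?
\item Does fast relaxation really break down at the spinodal point?
\end{enumerate}

\noindent\textbf{Contraction.} Our main result is a gradient estimate, valid from every initial configuration.

\begin{maintheorem}\label{T1}
Let $b<b_G$, $\e\in(0,1)$ and $a>0$. There exist $C$ and $d_0$, depending only on $G,b,\e,a$, such that the following holds for all $d\ge d_0$ and $L\ge4$. If the weight $w$ satisfies $w_e\le e^{2a}w_{e'}$ whenever $e\sim e'$, then for all $f$ and $t\ge0$,
\begin{equation}\label{grad}
\Gamma_w(P_tf)\le Ce^{-2(1-\e)t}\,P_t\Gamma_w(f).
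\end{equation}
Moreover, for every link $e$,
\begin{equation}\label{infl}
\delta_e(P_tf)\le Ce^{-(1-\e)t}\sum_{e'}e^{-a\dist(e,e')}\delta_{e'}(f).
\end{equation}
\end{maintheorem}

\noindent\textbf{Mixing, mass gap and uniqueness.} In the next statement, $C_d$ may also depend on $d$, but not on $L$.

\begin{maintheorem}\label{T2}
In the setting of Theorem \ref{T1}, the following statements hold.
\begin{enumerate}
\item[(i)] The spectral gap of $\cL$ lies in $[1-\e,1]$.
\item[(ii)] We have $\tmix\le(1-\e)^{-1}\log|E|+C_d$. If $G$ is infinite, then also $\tmix\ge\log|E|$.
\item[(iii)] For all $f$ and $f'$,
\[
|\Cov_\mu(f,f')|\le C\sum_{e,e'}e^{-a\dist(e,e')}\delta_e(f)\delta_{e'}(f').
\]
\item[(iv)] On $\Z^d$ there is exactly one Gibbs measure $\mu_\infty$. It is the limit of \eqref{gibbs} as $L\to\infty$. For local continuous functions it satisfies \textup{(iii)}, and the dynamics on $\Z^d$ satisfies
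\[
\|P_tf-\mu_\infty(f)\|_\infty\le C_de^{-(1-\e)t}\|\delta f\|_1 .
\]
\end{enumerate}
\end{maintheorem}

Since $\e$ and $a$ are arbitrary, the spectral gap tends to one and the mass gap tends to infinity as $d\to\infty$.

\medskip
\noindent\textbf{Concentration of measure.} Lipschitz functions concentrate as they do under a product measure.

\begin{maintheorem}\label{T3}
Let $b<b_G$. There exist $c>0$ and $d_0$, depending only on $G$ and $b$, such that for all $d\ge d_0$, $L\ge4$, $u>0$ and all $f$,
\[
\mu\big(|f-\mu(f)|\ge u\big)\le2\exp\big(-cu^2/\|\delta f\|_2^2\big).
\]
The same bound holds under $\mu_\infty$ for local continuous $f$.
\end{maintheorem}

\noindent\textbf{Sharpness.} Let $\tau(\gamma):=\inf\{t:\osc(P_tW_p)\le\gamma\}$ be the time a plaquette needs to forget the initial configuration to accuracy $\gamma$. Let $\overline W$ be the average of $W_p$ over all plaquettes.

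\begin{maintheorem}\label{T4}
The following statements hold uniformly in $L\ge4$.
\begin{enumerate}
\item[(i)] If $b<b_G$, then $\tau(\gamma)$ stays bounded as $d\to\infty$, for each $\gamma>0$.
\item[(ii)] If $b\ge b_G^*$, then there is $c>0$ such that for all large $d$ we have $\tau(c)\ge c\log d$, and
\[
\sup\Gamma(P_t\overline W)\ge c\,\sup\Gamma(\overline W)>0\qquad\text{for all }t\le c\log d .
\]
\item[(iii)] We have $b_G=b_G^*$ for $G=\Z_2$, for $G=SU(2)$, and for $G=U(N)$ with any $N\ge1$.
\end{enumerate}
\end{maintheorem}

For the groups in (iii), therefore, \eqref{grad} holds with constants independent of $d$ \emph{if and only if} $b<b_G^*$.

\begin{remark}\label{values}\rm
Let $I_n$ denote the modified Bessel functions. For $\Z_2$, $U(1)$ and $SU(2)$, the function $g_*(h)$ equals $\tanh h$, $I_1(h)/I_0(h)$ and $I_2(4h)/I_1(4h)$ respectively. Numerically,
\[
b_{\Z_2}\approx2.02,\qquad b_{U(1)}\approx5.58,\qquad b_{SU(2)}\approx3.35 .
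\]
Lemma \ref{sd} gives $b_{U(N)}\ge1$ and $b_{SU(N)}>1/2$ for all $N$. As $N\to\infty$, the function $g_*$ of $U(N)$ tends to $h/2$ for $h\le1$ and to $1-1/(2h)$ for $h\ge1$ \cite{gw}. Together with Lemma \ref{sd}, this gives $b_{U(N)}\to128/27$. For comparison, the conditions of \cite{szz} and \cite{cns} read $b<1/8$ and $b<1/4$. Dobrushin's condition for $\Z_2$ reads $b<1/3+o(1)$.
\end{remark}

\begin{remark}\rm
The ranges in \cite{szz,cns} apply in every dimension and uniformly in $N$, whereas we need $d\ge d_0$ with $d_0$ depending on $G$ and $b$. Our sharpness statement concerns the dynamics only. The mass gap is expected to persist up to the first-order transition, predicted at $b\approx2.76$ for $\Z_2$, and we do not treat that window. We also do not decide whether $b_G=b_G^*$ for $SU(N)$ with $N\ge3$, and we do not expect the bound $c\log d$ to be optimal.
\end{remark}

\section{Ideas of the proofs and organization of the paper}
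\subsection{Burn-in}
A link has of order $d$ neighbors, each with influence of order $1/d$. Over a bounded time, the links are therefore almost independent, and their means follow a mean-field equation. For subcritical $b$, this equation drives every initial condition to zero. Waiting for such a burn-in before asking for contraction is a familiar device; see \cite{df} for colorings and \cite{bbs} for exponential random graphs.

\subsection{Contraction}
In those works the Hamming distance contracts after the burn-in. Here the burn-in does not reduce the total influence of a link on its neighbors. For $\Z_2$, this total is $3b+o(1)$ in the disordered state, just as in Dobrushin's condition. What changes is the \emph{signs}. The influence of $e$ on $e'$ is proportional to the product of the other two links in their plaquette, and this product becomes nearly centered.

To exploit this, we follow the gradient of $P_tf$ in $\ell^2$, in the spirit of \cite{be} and of the spectral conditions for Ising models in \cite{bb,ekz}. The gradient solves a linear equation driven by a random matrix. On a large lattice, the norm of this matrix need not be small, because of rare ordered regions. We avoid estimating it. Instead we study the \emph{expectation} of the gradient along the trajectory, for which the random matrix only has to be tested against deterministic vectors. This reduces to a variance bound. It shows that the matrix may be replaced by its mean at a cost $O(d^{-1/2})$, and the mean is small after the burn-in.

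\subsection{Equilibrium estimates}
We write covariances as time integrals of the Dirichlet form along the semigroup. Concentration then follows by the semigroup form of Chatterjee's version of Stein's method \cite{ch}. Ganguly and Nam \cite{gn} used that method with a contraction that starts only after a burn-in, and we use it in the same way.

\subsection{Sharpness}
From the spinodal point on, the mean-field equation has two stationary solutions, and the dynamics stays near either of them for a time of order at least $\log d$. To prove $b_G=b_G^*$ for $U(N)$, we show that the one-link integral is totally positive of order two in each pair of singular values.

\subsection{Organization}
Section \ref{S4} treats bounded times. Theorem \ref{T1} is proved in Section \ref{S5}, Theorems \ref{T2} and \ref{T3} in Section \ref{S6}, and Theorem \ref{T4} in Section \ref{S7}.

The constants $C$ may change from line to line. In Sections \ref{S4} and \ref{S7} they depend only on $G$ and $b$. In Section \ref{S5} they may also depend on $a$, and from Section \ref{S5.4} through Section \ref{S6} also on $\e$. We write $\eta(t)$ for any quantity of the form
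\[
\eta(t)=Ce^{Ct}d^{-1/2}.
\]
Estimates for real functions are applied to matrix-valued ones entry by entry.

\section{The dynamics over bounded times}\label{S4}
In this section, $U(0)$ has a product law, which may be a point mass.

\subsection{Approximate independence}
\begin{lemma}\label{cov}
For every $f$,
\begin{equation}\label{var}
\Var f(U(t))\le Ce^{Ct}\|\delta f\|_2^2 .
\end{equation}
If $f$ and $f'$ depend on disjoint sets of links, then
\begin{equation}\label{covdisj}
|\Cov(f(U(t)),f'(U(t)))|\le\eta(t)\|\delta f\|_1\|\delta f'\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Changing $U_e$ moves $A_{e'}$ by at most $2\beta$ if $e\sim e'$, and does not move it otherwise. Let $J$ be the symmetric matrix with $J_{ee'}=C/d$ for $e\sim e'$ and all other entries zero. For a suitable $C$,
\[
\delta_e(\E_{e'}f)\le\delta_e(f)+J_{ee'}\delta_{e'}(f).
\]
For $s\le1/|E|$, the operator $I+s\cL$ is a convex combination of $I$ and the $\E_{e'}$. Hence $\delta((I+s\cL)f)\le(I+sJ)\delta f$ entrywise. Iterating and letting $s\to0$ gives $\delta(P_tf)\le e^{tJ}\delta f$.

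Put $F_s=P_{t-s}f$ and $F'_s=P_{t-s}f'$. Differentiating $\E[F_sF_s'(U(s))]$ in $s$ shows that the covariance of $f(U(t))$ and $f'(U(t))$ equals
\[
\Cov\big(F_0(U(0)),F_0'(U(0))\big)+\int_0^t\E\sum_e\int\Delta_{e,k}F_s\,\Delta_{e,k}F'_s\;\nu_{A_e(U(s))}(dk)\,ds,
\]
where $\Delta_{e,k}F=F(U(s)^{e,k})-F(U(s))$. Revealing the initial links one at a time bounds the first term in absolute value by $\sum_e\delta_e(F_0)\delta_e(F_0')$. The whole expression is therefore at most
\[
(1+t)\sum_{e,e'}\delta_e(f)\,(e^{2tJ})_{ee'}\,\delta_{e'}(f')
\]
in absolute value. The row sums of $J$ are at most $C$, which gives \eqref{var}. For $j\ge1$, all entries of $J^j$ are at most $C^j/d$. So the off-diagonal entries of $e^{2tJ}$ are at most $e^{Ct}/d$, which gives \eqref{covdisj}.
\end{proof}

Let $m_e(t):=\E U_e(t)\in\cA$ and $r(t):=\max_e\|m_e(t)\|\le1$. We define $A_e(m)$ by substituting the matrices $m_{e'}$ for the $U_{e'}$ in the staples.

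\begin{lemma}\label{mf}
Consider a product of at most four matrix entries, or their conjugates, taken from distinct links at time $t$. Its expectation is within $\eta(t)$ of the product of the expectations. Furthermore,
\begin{equation}\label{Aconc}
\E\|A_e(U(t))-A_e(m(t))\|^2\le\eta(t)^2,
\end{equation}
and
\begin{equation}\label{ode}
m_e(t)=e^{-t}m_e(0)+\int_0^te^{-(t-s)}\big[M(A_e(m(s)))+\xi_e(s)\big]\,ds,
\end{equation}
where $\|\xi_e(s)\|\le\eta(s)$.
\end{lemma}

\begin{proof}
The first claim follows by applying \eqref{covdisj} at most three times. It implies $\|\E A_e(U(t))-A_e(m(t))\|\le\eta(t)$. Each entry of $A_e$ depends on $6(d-1)$ links, with oscillation at most $2\beta$ in each. Thus \eqref{var} bounds its variance by $Ce^{Ct}/d$, and \eqref{Aconc} follows. Finally, $\cL U_e=M(A_e(U))-U_e$, and $M$ is Lipschitz on the ball $\|A\|\le b$. So \eqref{ode} follows from \eqref{Aconc}.
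\end{proof}

\subsection{Burn-in}
\begin{proposition}\label{burn}
If $b<b_G$, then $r(t)\le e^{-(1-\theta)t}+\eta(t)$, with $\theta$ as in \eqref{theta}.
\end{proposition}

\begin{proof}
The matrix $A_e(m(s))$ belongs to $\cA$ and has norm at most $br(s)^3$. By \eqref{theta}, $\|M(A_e(m(s)))\|\le\theta r(s)$. Hence \eqref{ode} gives
\[
e^tr(t)\le1+\int_0^t\big(\theta e^sr(s)+e^s\eta(s)\big)\,ds .
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Contraction: Proof of Theorem \ref{T1}}\label{S5}
Fix a weight $w$ as in the theorem. For $y\in\cH^E$ and $z\in\cA^E$, put
\[
|y|^2:=\sum_ew_e\|y_e\|_\cH^2,\qquad |z|^2:=\sum_ew_e\langle z_e,z_e\rangle .
\]
Thus $\Gamma_w(f)=|Df|^2$, where $Df=(D_ef)_{e\in E}$. Operator norms below refer to these two norms.

\subsection{A commutation formula}
For $e\sim e'$, let $S_{e'e}(k;U)$ be the staple of $e'$ in the plaquette containing $e$, with $U_e$ replaced by $k$. It extends to a real-linear function of $k\in\cA$, and it depends on $U$ only through the other two links of that plaquette. We have
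\begin{equation}\label{dA}
A_{e'}(U^{e,k})-A_{e'}(U)=\beta\big(S_{e'e}(k;U)-S_{e'e}(U_e;U)\big).
\end{equation}
For $\phi\in\cH$, put $\sZ_A\phi:=N\int\phi(k)(k-M(A))\,\nu_A(dk)\in\cA$. By Taylor's formula, if $A$ and $A+B$ have norm at most $b$, then
\begin{equation}\label{taylor}
\Big|\int\phi\,(\rho_{A+B}-\rho_A)\,dk-\langle\sZ_A\phi,B\rangle\Big|\le C\|B\|^2\|\phi\|_\cH .
\end{equation}
On this ball, $A\mapsto\sZ_A$ is bounded and Lipschitz.

Define $\sZ(U):\cH^E\to\cA^E$ and $\sS(U):\cA^E\to\cH^E$ by
\[
(\sZ y)_e:=\sZ_{A_e(U)}y_e,\qquad (\sS z)_e(k):=\beta\sum_{e'\sim e}\langle z_{e'},S_{e'e}(k;U)\rangle .
\]
The function $(\sS z)_e$ has mean zero because $\int k\,dk=0$. By Cauchy--Schwarz and the assumption on $w$, an operator whose blocks have norm at most $\beta\sigma$ for $e\sim e'$, and vanish otherwise, has norm at most $C\sigma$. In particular, $\|\sS\|\le C$. Clearly also $\|\sZ\|\le C$.

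Finally, let
\[
Q(f)(U):=\sum_e\int|Df(U^{e,k})-Df(U)|^2\,\nu_{A_e(U)}(dk).
\]
Letting $\cL$ act on the $\cH^E$-valued function $Df$, we then have
\begin{equation}\label{carre}
\cL|Df|^2=2(Df,\cL Df)+Q(f),
\end{equation}
where $(\cdot,\cdot)$ is the inner product associated with $|\cdot|$.

\begin{lemma}\label{comm}
We have $D\cL f=\cL Df-Df+X(f)$, where
\begin{equation}\label{X}
X_e(f)(U)=\Pi\Big[k\mapsto\sum_{e'\sim e}\int D_{e'}f(U^{e,k})(k')\,\big(\rho_{A_{e'}(U^{e,k})}-\rho_{A_{e'}(U)}\big)(k')\,dk'\Big].
\end{equation}
Moreover, $X(f)=\sS\sZ Df+R(f)$, with
\begin{equation}\label{R}
|R(f)|^2\le\frac Cd\big(Q(f)+|Df|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Neither $\E_ef$ nor $D_ef$ depends on $U_e$. Hence $D_e(\E_ef-f)=-D_ef$ and $(\E_e-I)D_ef=0$.

Now let $e'\ne e$. The function $\E_{e'}f(U^{e,k})$ is the integral of $f((U^{e,k})^{e',k'})$ against $\rho_{A_{e'}(U^{e,k})}(k')\,dk'$. If we use the density $\rho_{A_{e'}(U)}$ instead and center in $k$, we obtain $\E_{e'}D_ef(U)$. The difference of the two densities has integral zero, so in the remaining term $f$ may be replaced by $D_{e'}f(U^{e,k})(k')$. This difference vanishes unless $e'\sim e$. Summing over $e'$ proves \eqref{X}.

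We now make two replacements in \eqref{X}. First, replace $D_{e'}f(U^{e,k})$ by $D_{e'}f(U)$. The two densities differ by at most $C\beta$, so the error in the term $e'$ is at most
\[
C\beta\,\|D_{e'}f(U^{e,k})-D_{e'}f(U)\|_\cH .
\]
Second, linearize using \eqref{dA} and \eqref{taylor}. The error is at most $C\beta^2\|D_{e'}f(U)\|_\cH$. The term containing $S_{e'e}(U_e;U)$ is constant in $k$ and is removed by $\Pi$. What remains is $(\sS\sZ Df)_e$. By Cauchy--Schwarz,
\[
\|R_e(f)\|_\cH^2\le Cd\sum_{e'\sim e}\Big(\beta^2\int\|D_{e'}f(U^{e,k})-D_{e'}f(U)\|_\cH^2\,dk+\beta^4\|D_{e'}f(U)\|_\cH^2\Big).
\]
Multiply by $w_e$ and sum over $e$. Since $w_e\le Cw_{e'}$, $dk\le C\nu_{A_e(U)}(dk)$ and $\beta\le b/d$, we obtain \eqref{R}.
\end{proof}

\subsection{The gradient along a trajectory}
Fix $T>0$, a function $f$, and a deterministic initial configuration $U(0)=U$. For $0\le s\le T$, let
\[
f_s:=P_{T-s}f,\qquad y_s:=Df_s(U(s)),\qquad Y^2:=\E|y_T|^2=P_T\Gamma_w(f)(U).
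\]
We write $\sS_s,\sZ_s,R_s,Q_s$ for the values of $\sS,\sZ,R(f_s),Q(f_s)$ at $U(s)$. Our goal is to bound $|y_0|^2=\Gamma_w(P_Tf)(U)$.

By Lemma \ref{comm}, $(\partial_s+\cL)Df_s=Df_s-X(f_s)$. Together with \eqref{carre}, this gives
\begin{align}
\frac{d}{ds}\E y_s&=\E y_s-\E[\sS_s\sZ_sy_s]-\E R_s,\label{first}\\
\frac{d}{ds}\E|y_s|^2&=2\,\E(y_s,\,y_s-\sS_s\sZ_sy_s-R_s)+\E Q_s .\label{second}
\end{align}

\begin{lemma}\label{crude}
For all large $d$, independently of $T$,
\[
\E|y_s|^2\le e^{CT}Y^2\quad(0\le s\le T),\qquad\int_0^T\E|R_s|\,ds\le\eta(T)Y .
\]
\end{lemma}

\begin{proof}
Use $2|(y_s,R_s)|\le|y_s|^2+|R_s|^2$ and \eqref{R} in \eqref{second}. For large $d$, we get
\[
\frac{d}{ds}\E|y_s|^2\ge-C\,\E|y_s|^2+\frac12\E Q_s .
\]
Multiplying by $e^{Cs}$ and integrating gives the first bound, as well as $\int_0^T\E Q_s\,ds\le2e^{CT}Y^2$. The second bound follows from \eqref{R} and Cauchy--Schwarz.
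\end{proof}

\subsection{Replacing the random operator by its mean}
The next estimate is the key step. It does not require $y_s$ to be even approximately independent of $\sS_s$ or $\sZ_s$.

\begin{proposition}\label{key}
For every $s\in[0,T]$,
\begin{equation}\label{key1}
\big|\E[\sS_s\sZ_sy_s]-(\E\sS_s)(\E\sZ_s)\E y_s\big|\le\eta(s)\,(\E|y_s|^2)^{1/2}.
\end{equation}
If $b<b_G$, then in addition
\begin{equation}\label{key2}
\|\E\sS_s\|\le Ce^{-(1-\theta)s}+\eta(s).
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $s$. The vector in \eqref{key1} equals
\[
\E[(\sS-\E\sS)\sZ y]+(\E\sS)\,\E[(\sZ-\E\sZ)y].
\]

Consider the second term. The operator $\sZ$ is block diagonal. By \eqref{Aconc} and the Lipschitz property of $A\mapsto\sZ_A$, each block satisfies $\E\|\sZ_{A_e}-\E\sZ_{A_e}\|^2\le\eta(s)^2$. Applying Cauchy--Schwarz in each block gives
\[
|\E[(\sZ-\E\sZ)y]|^2\le\eta(s)^2\,\E|y|^2 .
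\]
Since $\|\E\sS\|\le C$, the second term obeys the required bound.

For the first term, take a deterministic $v\in\cH^E$ with $|v|=1$. Put $\hat v_e:=\int v_e(k)\,k\,dk$, so that $\|\hat v_e\|\le\|v_e\|_\cH$. By linearity of the staples, for every $z\in\cA^E$,
\[
(v,\sS(U)z)=\sum_{e'}\langle z_{e'},\Phi_{e'}(U)\rangle,\qquad\Phi_{e'}(U):=\beta\sum_{e\sim e'}w_e\,S_{e'e}(\hat v_e;U).
\]
Taking $z=\sZ y$ and using Cauchy--Schwarz,
\begin{equation}\label{dual}
\big(v,\E[(\sS-\E\sS)\sZ y]\big)\le C\,(\E|y|^2)^{1/2}\Big(\sum_{e'}w_{e'}^{-1}\,\E\|\Phi_{e'}-\E\Phi_{e'}\|^2\Big)^{1/2}.
\end{equation}
Any other link shares at most one plaquette with $e'$, so it enters at most two terms of the sum defining $\Phi_{e'}$. Also, each term depends on only two links. Hence \eqref{var} gives
\[
\E\|\Phi_{e'}-\E\Phi_{e'}\|^2\le Ce^{Cs}\beta^2\sum_{e\sim e'}w_e^2\|v_e\|_\cH^2 .
\]
As $w_e/w_{e'}\le C$, the sum in \eqref{dual} is at most $Ce^{Cs}\beta^2d\,|v|^2\le\eta(s)^2$. Taking the supremum over $v$ completes the proof of \eqref{key1}.

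Finally, $S_{e'e}(k;U)$ is bilinear in two distinct link variables. By Lemma \ref{mf},
\[
\|\E S_{e'e}(k;U(s))\|\le r(s)^2+\eta(s)\qquad\text{for all }k\in G .
\]
So $\|\E\sS\|\le Cr(s)+\eta(s)$, and Proposition \ref{burn} gives \eqref{key2}.
\end{proof}

\subsection{Conclusion}\label{S5.4}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $\varphi(s):=e^{-s}\E y_s$. By \eqref{first}, Lemma \ref{crude} and Proposition \ref{key},
\[
|\varphi'(s)|\le Ce^{-(1-\theta)s}|\varphi(s)|+\eta(T)Y+\E|R_s| .
\]
The coefficient of $|\varphi(s)|$ is integrable on $[0,\infty)$. Also $\varphi(0)=y_0$ and $|\varphi(T)|\le e^{-T}Y$. Applying Gronwall's inequality backwards from time $T$, and using Lemma \ref{crude} once more, we obtain
\[
|y_0|\le C_0\big(e^{-T}+\eta(T)\big)Y .
\]
Here $C_0$ and the constants in $\eta$ depend only on $G$, $b$ and $a$.

First choose $T$ so that $2C_0\le e^{\e T}$. Then choose $d_0$ so that $\eta(T)\le e^{-T}$ for $d\ge d_0$. Since $U$ and $f$ were arbitrary,
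\[
\Gamma_w(P_Tf)\le e^{-2(1-\e)T}P_T\Gamma_w(f)\qquad\text{for all }f .
\]
This inequality iterates to all multiples of $T$. For $t\le T$, Lemma \ref{crude} gives $\Gamma_w(P_tf)\le e^{CT}P_t\Gamma_w(f)$. Combining the two proves \eqref{grad}.

To prove \eqref{infl}, fix $e$. Lemma \ref{comm} and Duhamel's formula give, pointwise in $U$ and $k$,
\[
D_eP_tf=e^{-t}P_tD_ef+\int_0^te^{-(t-s)}P_{t-s}X_e(P_sf)\,ds .
\]
For any $F$, the formula \eqref{X} shows that
\[
\sup_{U,k}|X_e(F)|\le C\max_{e'\sim e}\sup_U\|D_{e'}F(U)\|_\cH .
\]
Apply \eqref{grad} with $w_{e'}=e^{-2a\dist(e,e')}$. This yields
\[
\sup_{U,k}|X_e(P_sf)|\le Ce^{-(1-\e)s}\Big(\sum_{e'}e^{-2a\dist(e,e')}\delta_{e'}(f)^2\Big)^{1/2}.
\]
We have $\sup|D_ef|\le\delta_e(f)$ and $\delta_e(P_tf)\le2\sup|D_eP_tf|$. Integrating in $s$, and bounding the $\ell^2$ norm by the $\ell^1$ norm, gives \eqref{infl}.
\end{proof}

\section{Mixing, mass gap and concentration: Proofs of Theorems \ref{T2} and \ref{T3}}\label{S6}
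Balls for $\dist$ grow polynomially, uniformly in $L$. Hence $\sum_{e'}e^{-a\dist(e,e')}\le C_d$, and summing \eqref{infl} over $e$ gives
\begin{equation}\label{erg}
\|P_tf-\mu(f)\|_\infty\le\osc(P_tf)\le C_de^{-(1-\e)t}\|\delta f\|_1 .
\end{equation}
Since $\frac{d}{dt}\mu(f'P_tf)=-\cE(P_tf,f')$, it follows that
\begin{equation}\label{poisson}
\Cov_\mu(f,f')=\int_0^\infty\cE(P_tf,f')\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) By \eqref{erg} and the spectral theorem, the spectral measure of $-\cL$ associated with any bounded centered function is supported in $[1-\e,\infty)$. Such functions are dense among the centered functions in $L^2(\mu)$, so the gap is at least $1-\e$. A function $f$ of a single link satisfies $\cE(f,f)\le\Var_\mu f$, so the gap is at most $1$.

(ii) If $0\le f\le1$, then $\|\delta f\|_1\le|E|$, and \eqref{erg} gives the upper bound. At time $\log|E|$, some link has not yet been updated with probability at least $1-e^{-1}>1/4$. If $G$ is infinite, then Haar measure has no atoms. So the set of configurations that agree with $U(0)$ on some link has $\mu$-measure zero. This gives the lower bound.

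(iii) Use $|\cE(P_tf,f')|\le\sum_e\delta_e(P_tf)\delta_e(f')$ and \eqref{infl} in \eqref{poisson}.

(iv) We use the standard construction of the dynamics on $\Z^d$ \cite[Chapter I]{lig}. The local continuous functions form a core for its generator. Every Gibbs measure annihilates $\cL f$ for such $f$, and is therefore stationary.

Fix $t$ and a local continuous $f$. Trace the clock rings backwards from time $t$ and the support of $f$. The set of links encountered is dominated by a branching process with bounded rates and offspring numbers, so it is almost surely finite. Hence $P_tf$ is the uniform limit, as $L\to\infty$, of the corresponding functions on the torus. The bound on $\osc(P_tf)$ in \eqref{erg} therefore holds on $\Z^d$. This forces any two Gibbs measures to coincide, and it gives the stated rate of convergence. By compactness the measures \eqref{gibbs} have limit points, and each limit point is a Gibbs measure. So they converge to $\mu_\infty$, and (iii) passes to the limit.
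\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We apply Theorem \ref{T1} with $\e=1/2$, $a=1$ and $w\equiv1$. Put $\sigma^2=\|\delta f\|_2^2$ and $\psi_f(\lambda)=\log\mu(e^{\lambda(f-\mu(f))})$. We will show that
\begin{equation}\label{mgf}
\psi_f(\lambda)\le C\lambda^2\sigma^2\qquad\text{for all }\lambda>0 .
\end{equation}
The theorem then follows from Markov's inequality applied to $\pm f$, and from weak convergence in the case of $\mu_\infty$.

Suppose first that $\lambda\delta_e(f)\le1$ for all $e$. Then the oscillation of $k\mapsto e^{\lambda f(U^{e,k})}$ is at most $C\lambda\delta_e(f)e^{\lambda f(U)}$. Since $\rho_A\le C$, for every $F$ we get
\[
|\Cov_e(F,e^{\lambda f})|\le C\lambda\,\delta_e(f)\,\|D_eF\|_\cH\,e^{\lambda f}.
\]
Take $F=P_tf$ and sum over $e$. By Cauchy--Schwarz, \eqref{grad} and $\Gamma(f)\le\sigma^2$,
\[
|\cE(P_tf,e^{\lambda f})|\le C\lambda\sigma\,\mu\big(\Gamma(P_tf)^{1/2}e^{\lambda f}\big)\le C\lambda\sigma^2e^{-t/2}\mu(e^{\lambda f}).
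\]
By \eqref{poisson},
\[
\psi_f'(\lambda)=\frac{\Cov_\mu(f,e^{\lambda f})}{\mu(e^{\lambda f})}\le C\lambda\sigma^2 .
\]
The same bound holds for all smaller positive $\lambda$, and integrating gives \eqref{mgf}.

In general, let $B=\{e:\lambda\delta_e(f)>1\}$. Let $\tilde f$ be obtained from $f$ by setting the links in $B$ equal to $I$. The previous case applies to $\tilde f$, and $\|\delta\tilde f\|_2\le\sigma$. Moreover,
\[
\|f-\tilde f\|_\infty\le\sum_{e\in B}\delta_e(f)\le\lambda\sigma^2 .
\]
Hence $\psi_f(\lambda)\le\psi_{\tilde f}(\lambda)+2\lambda^2\sigma^2$, which proves \eqref{mgf}.
\end{proof}

\section{Sharpness: Proof of Theorem \ref{T4}}\label{S7}
\subsection{The two sides of the transition}
\begin{proof}[Proof of Theorem \ref{T4} \textup{(i)} and \textup{(ii)}]
Let $b<b_G$. By Lemma \ref{mf} and Proposition \ref{burn}, for every $U$,
\[
|P_tW_p(U)|\le r(t)^4+\eta(t)\le e^{-(1-\theta)t}+\eta(t).
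\]
Choosing first $t$ and then $d$ large proves (i).

Now let $b\ge b_G^*$. The function $h/g_*(h)^3$ is continuous and tends to infinity at $0$ and at $\infty$. So there is $h>0$ with $h=bg_*(h)^3$. For $u\in[0,h]$, let $\pi_u$ be the product of the measures $\nu_{uI}$ over all links.

Start the dynamics from $\pi_u$ with $u\in\{0,h\}$. In both cases $m_e(0)=g_*(u)I$ for every $e$, and this constant field solves $m_e=M(A_e(m))$. The map $m\mapsto M(A_e(m))$ is $C$-Lipschitz for the norm $\max_e\|m_e\|$ on its unit ball. Hence \eqref{ode} and Gronwall's inequality give $\max_e\|m_e(t)-g_*(u)I\|\le\eta(t)$. By Lemma \ref{mf},
\[
|\pi_u(P_tW_p)-g_*(u)^4|\le\eta(t).
\]
If $c$ is small enough and $d$ is large, then for all $t\le c\log d$ and all $p$,
\begin{equation}\label{sep}
\pi_h(P_tW_p)-\pi_0(P_tW_p)\ge\tfrac12g_*(h)^4 .
\end{equation}
After decreasing $c$ if necessary, this gives $\tau(c)\ge c\log d$.

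Since $\pi_u$ is a product measure, for any $F$,
\[
\frac{d}{du}\pi_u(F)=N\sum_e\Cov_{\pi_u}(F,\re\Tr U_e)\le C\sum_e\pi_u\big(\|D_eF\|_\cH\big)\le C\big(|E|\sup\Gamma(F)\big)^{1/2}.
\]
Take $F=P_t\overline W$, integrate over $[0,h]$, and use \eqref{sep}. This gives $\sup\Gamma(P_t\overline W)\ge1/(C|E|)$. On the other hand, there are $|E|(d-1)/2$ plaquettes. So $\delta_e(\overline W)\le8/|E|$ and $\Gamma(\overline W)\le64/|E|$. Finally, $\sup\Gamma(\overline W)>0$ by the lower bound at $t=0$. This proves (ii).
\end{proof}

\subsection{The one-link integral}
For $x\in\R^n$, let
\[
Z_n(x):=\int_{U(n)}\exp\Big(\sum_{i=1}^nx_i\re k_{ii}\Big)dk,\qquad Z_0:=1 .
\]
We use the formula of Brower, Rossi and Tan \cite{brt}. For distinct positive $x_1,\dots,x_n$,
\begin{equation}\label{brt}
Z_n(x)=c_n\frac{\det\big[x_j^{i-1}I_{i-1}(x_j)\big]_{i,j=1}^n}{\Delta(x)},\qquad\Delta(x):=\prod_{i<j}(x_j^2-x_i^2),
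\end{equation}
where $c_n>0$ is a constant and $c_0=1$.

We also use two classical facts about Wronskians $\mathrm W$ \cite{crum}. Suppose that $\psi_x''=(x^2+V)\psi_x$ on an interval, for a potential $V$ independent of $x$. Let $\Psi$ be a list of such solutions whose Wronskian does not vanish, and put $u_x:=\mathrm W(\Psi,\psi_x)/\mathrm W(\Psi)$. Then
\begin{equation}\label{crum}
u_x''=(x^2+\tilde V)u_x,\qquad\mathrm W(u_{x_1},u_{x_2})=\frac{\mathrm W(\Psi,\psi_{x_1},\psi_{x_2})}{\mathrm W(\Psi)},
\end{equation}
with $\tilde V$ independent of $x$.

\begin{lemma}\label{tp}
For all $i$ and $j$, we have $\partial_i\partial_j\log Z_N\ge0$ on $[0,\infty)^N$.
\end{lemma}

\begin{proof}
For $i=j$, the derivative is a variance. By symmetry and continuity, it remains to treat $(i,j)=(1,2)$ at points with distinct positive coordinates.

For $t>0$, let $\psi_x(t)=\sqrt t\,I_0(xt)$, so that $\psi_x''=(x^2-\frac1{4t^2})\psi_x$. From $(t^{-1}\partial_t)^iI_0(xt)=x^it^{-i}I_i(xt)$ and \eqref{brt}, we obtain
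\[
\mathrm W(\psi_{x_1},\dots,\psi_{x_n})(t)=t^{n/2}\det\big[x_j^{i-1}I_{i-1}(tx_j)\big]=c_n^{-1}t^{n^2/2}\Delta(x)Z_n(tx).
\]
Fix $x'=(x_3,\dots,x_N)$ and take $\Psi=(\psi_{x_3},\dots,\psi_{x_N})$. Then $u_x$ is a constant multiple of $\prod_{j\ge3}(x^2-x_j^2)\,v_x$, where
\[
v_x(t):=t^{N-3/2}\,\frac{Z_{N-1}(tx',tx)}{Z_{N-2}(tx')}>0 .
\]
The second identity in \eqref{crum} becomes
\begin{equation}\label{wr}
\mathrm W(v_{x_1},v_{x_2})(t)=c\,(x_2^2-x_1^2)\,t^{2N-2}\,\frac{Z_N(tx_1,tx_2,tx')}{Z_{N-2}(tx')},\qquad c=\frac{c_{N-1}^2}{c_Nc_{N-2}}>0 .
\end{equation}

This has two consequences. First, $v_{x_2}/v_{x_1}$ is increasing in $t$ when $x_2>x_1$. Second, by the first identity in \eqref{crum}, the derivative in $t$ of \eqref{wr} is $(x_2^2-x_1^2)v_{x_1}v_{x_2}$. Since \eqref{wr} vanishes as $t\downarrow0$, it follows that
\[
K(x_1,x_2):=\int_0^1v_{x_1}v_{x_2}\,dt=\frac{c\,Z_N(x_1,x_2,x')}{Z_{N-2}(x')} .
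\]
For $x<\tilde x$ and $z<\tilde z$, the quantity $K(x,z)K(\tilde x,\tilde z)-K(x,\tilde z)K(\tilde x,z)$ equals
\[
\iint_{0<s<t<1}\big(v_x(s)v_{\tilde x}(t)-v_{\tilde x}(s)v_x(t)\big)\big(v_z(s)v_{\tilde z}(t)-v_{\tilde z}(s)v_z(t)\big)\,ds\,dt .
\]
Both factors are nonnegative by the first consequence. Letting $\tilde x\downarrow x$ and $\tilde z\downarrow z$ gives $\partial_1\partial_2\log K\ge0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} \textup{(iii)}]
It suffices to show that $g=g_*$. By invariance of Haar measure, $M(kAk')=kM(A)k'$ for $k,k'\in G$.

For $\Z_2$ and $SU(2)$, every $A\in\cA$ has the form $hk$ with $k\in G$ and $h=\|A\|$. Hence $\|M(A)\|=g_*(\|A\|)$.

For $U(N)$, the singular value decomposition reduces the problem to $A=\mathrm{diag}(h_1,\dots,h_N)$ with $0\le h_i\le h$. Then $\nu_A$ is invariant under complex conjugation and under conjugation by diagonal unitary matrices. So $M(A)$ is real and diagonal, with entries $(\partial_i\log Z_N)(Nh_1,\dots,Nh_N)$. By Lemma \ref{tp}, each entry lies between its value at $A=0$ and its value at $A=hI$. These values are $0$ and $g_*(h)$.
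\end{proof}

We end with the explicit bounds quoted in Remark \ref{values}.

\begin{lemma}\label{sd}
For $U(N)$ we have $g(h)\le h$ and $b_G\ge1$. For $SU(N)$ with $N\ge2$, we have $g(h)\le\frac{2N}{N+1}h$ and $b_G\ge\frac{N+1}{2N}$.
\end{lemma}

\begin{proof}
Let $(X_\alpha)$ be an orthonormal basis of the Lie algebra, and let $P$ be the orthogonal projection onto the Lie algebra. Then $\sum_\alpha X_\alpha^2=-\kappa I$, where $\kappa=N$ for $U(N)$ and $\kappa=(N^2-1)/N$ for $SU(N)$.

The derivative of $kX_\alpha\rho_A(k)$ along the left-invariant vector field $X_\alpha$ has Haar integral zero. Summing over $\alpha$ gives
\[
\kappa M(A)=N\int k\,P(k^*A)\,\nu_A(dk).
\]
For $U(N)$, the matrix $P(B)$ is the skew-Hermitian part of $B$, so $\|P(B)\|\le\|B\|$. For $SU(N)$, one also subtracts the mean eigenvalue, so $\|P(B)\|\le2(1-1/N)\|B\|$. This proves the bounds on $g$. Finally, if $g(h)\le\min(1,\ell h)$ for all $h$, then $g(h)^3\le\ell h$, and hence $b_G\ge1/\ell$.
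\end{proof}

\end{document}
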